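\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\renewcommand{\hat}[1]{\widehat{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\med}{\operatorname{median}}

\begin{document}

\begin{center}
{\bf\LARGE Optimal Estimation of Unknown Sparsity\\[4pt] from Noisy Linear Measurements}

\vspace*{.2in}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
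The numerical sparsity $s(x)=\|x\|_1^2/\|x\|_2^2$ counts the effective coordinates of a signal $x\in\R^p$. Lopes showed that $n$ Cauchy and Gaussian measurements determine it to a relative error of order $n^{-1/2}+\rho$, where $\rho$ is a noise-to-signal ratio, and later removed the second term when $\rho$ is bounded and the noise distribution is known. In this paper, we find the minimax rate over all randomized measurement matrices with a given Frobenius norm $R$, when $n\ll p$ and the noise is only known to be bounded by $\sigma_0$. In terms of $\omega=\sigma_0p/(R\|x\|_1)\le1$, the rate is $n^{-1/2}+\omega\sqrt{\log(e/\omega)}$ if the noise is independent of the matrix, and $n^{-1/2}+\sqrt\omega$ if it may depend on the matrix. The upper bounds come with finite-sample confidence intervals and need no sparsity assumptions. With no more energy than the Cauchy matrix spends, the term $\rho$ is reduced to $\rho\sqrt{\log n}/(n\sqrt{s(x)})$. For bounded $\rho$, we also give an asymptotically exact interval whose width does not involve the noise, and which is narrower than the original interval even at $\rho=0$.
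\end{abstract}

\section{Introduction}
In compressed sensing (CS), a signal $x\in\R^p$ is observed through
\begin{equation}\label{model}
y=Ax+\e,
\end{equation}
where the user chooses $A\in\R^{n\times p}$, usually with $n\ll p$, and $\e$ is noise. Recovery guarantees are stated in terms of the sparsity of $x$, which the user seldom knows. To address this, Lopes~\cite{lopes13} proposed to estimate the \emph{numerical sparsity}
$$s(x):=\|x\|_1^2/\|x\|_2^2,$$
a continuous lower bound on $\|x\|_0$. His estimator $\hat s_{\rm L}$ uses $n/2$ rows with i.i.d.\ Cauchy entries and $n/2$ rows with i.i.d.\ Gaussian entries, all of scale $\gamma$. Suppose that $|\e_i|\le\sigma_0$, let $\rho:=\sigma_0/(\gamma\|x\|_2)$, and let $z_{1-\alpha}$ be the Gaussian quantile. The main theorem of~\cite{lopes13} states that
\begin{equation}\label{old}
\P\Big(\sqrt{\tfrac{\hat s_{\rm L}}{s(x)}}\in\big[\tfrac{1-\delta_n}{1+\eta_n},\tfrac{1+\delta_n}{1-\eta_n}\big]\Big)\ge(1-2\alpha)^2+o(1),
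\qquad \delta_n=\tfrac{\pi z_{1-\alpha}}{\sqrt{2n}}+\rho,\quad \eta_n=\tfrac{z_{1-\alpha}}{\sqrt n}+\rho,
\end{equation}
provided that $\eta_n<1$. This interval is free of the dimension $p$, but it does not shrink to a point when $\rho$ is fixed. We ask how much of the effect of the noise is unavoidable.

\subsection{Motivations and the role of measurement energy}
Three considerations shape our formulation of the question.
\begin{itemize}
\item {\bf The size of the matrix.} Multiplying $A$ by a large number makes any noise negligible, so procedures can only be compared at a common size. As is usual in lower bounds for CS~\cite{candesdavenport}, we constrain the \emph{energy} $\|A\|_F^2$. Cauchy rows are very costly in this sense.
\item {\bf Knowledge of the noise.} A bound on the noise is easier to obtain than its distribution. Moreover, the errors may be biased, dependent, or differently distributed from one measurement to the next.
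\item {\bf Dependence on the matrix.} Background noise may be independent of $A$, but rounding errors are not. The two situations turn out to have different optimal rates.
\end{itemize}

\subsection{An alternative measure of the noise level}
A \emph{procedure with budget $R$} uses a random seed to draw a matrix $A\in\R^{n\times p}$ with $\|A\|_F\le R$, and computes an estimate from $y$ and the seed. The bound $\sigma_0>0$ is known to the procedure. A noise vector with $\|\e\|_\infty\le\sigma_0$ is called \emph{oblivious} if it is independent of the seed, and \emph{adversarial} if it is allowed to depend on the seed. In both cases it may depend on $x$, and its coordinates may have any joint distribution. We will show that the effect of the noise is governed by
\begin{equation}\label{omega}
\omega(x):=\frac{\sigma_0\,p}{R\,\|x\|_1}.
\end{equation}

\subsection{Related work}
The strongest earlier result that we know of is due to Lopes~\cite{lopes16}. It keeps the stable measurements and removes the noise by deconvolution, which gives a central limit theorem at the rate $n^{-1/2}$. The noise is assumed to be i.i.d.\ and symmetric, with a finite first moment and a known distribution, and the noise-to-signal ratios must stay bounded. That paper also treats other entropy-based sparsity measures, which we do not consider. Zhou and Yu~\cite{zhouyu} extend it to block sparsity under the same noise assumptions, and Ravazzi et al.~\cite{ravazzi} estimate $\|x\|_0$ with sparse random matrices. The lower bounds for estimating $s(x)$ in~\cite{lopes13,lopes16} concern deterministic matrices only.

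Our procedure draws on several known ideas. Stable sketches are due to Indyk~\cite{indyk}. They are decoded with empirical characteristic functions in~\cite{knw,lopes16}, and extended to general infinitely divisible laws by Pettie and Wang~\cite{pettiewang}. Estimating the characteristic function of the noise from a pure-noise sample is classical~\cite{neumann}, as is raising the confidence level by taking medians~\cite{ams}. We read coordinates at random precisions, as in the precision sampling of Andoni, Krauthgamer and Onak~\cite{ako}, whose cost is linear rather than quadratic in the precision. We combine the readings by multilevel Monte Carlo~\cite{giles}, in the randomized form of Rhee and Glynn~\cite{rheeglynn}. Finally, signals made of a sparse head and a random tail are standard hard instances~\cite{doba}, and the term $n^{-1/2}$ in our lower bound is the counterpart of familiar sketching bounds such as those of~\cite{knw}.

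\subsection{Our contributions}
We determine, up to absolute constants, the minimax dependence on the noise for both kinds of noise. One way to compare this with earlier work is to ask how large $\omega$ may be while the rate $n^{-1/2}$ is guaranteed.
\begin{center}
\begin{tabular}{lll}
Result & Noise & Range of $\omega$\\ \hline
Lopes~\cite{lopes13} & bounded & at most of order $n^{-3/2}$\\
Lopes~\cite{lopes16} & i.i.d., symmetric, known law & at most of order $n^{-1}$\\
This paper & adversarial & $\omega\lesssim n^{-1}$, which is optimal\\
This paper & oblivious, unknown law & $\omega\lesssim (n\log n)^{-1/2}$, which is optimal
\end{tabular}
\end{center}
Thus, for bounded noise, we attain the rate of~\cite{lopes16} with a factor of order $n/\log n$ less energy and without knowing the noise distribution, and no further saving is possible.

Section~\ref{sec:energy} computes the energy of the Cauchy matrix, which justifies the first two lines of the table. Section~\ref{sec:est} describes our estimator and gives a finite-sample interval (Theorem~\ref{thm:ci}) and an asymptotically exact one (Theorem~\ref{thm:clt}). Section~\ref{sec:minimax} gives the minimax rates (Theorem~\ref{thm:minimax}). The proofs are collected in the appendix.

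\paragraph{Notation.} The letters $c$ and $C$ denote positive absolute constants that may change from line to line. We write $u\lesssim v$ for $u\le Cv$, and $u\asymp v$ if $u\lesssim v\lesssim u$. Total variation distance and relative entropy are denoted by $\TV$ and $\KL$, and refer to laws when applied to random vectors. We put $\mu:=\sqrt{2/\pi}$.

\section{The energy of Cauchy measurements}\label{sec:energy}
To compare our results with~\eqref{old}, we translate the scale $\gamma$ into a budget.

\begin{proposition}\label{prop:cauchy}
Suppose that $np\ge20$, and that $n/2$ rows of $A$ have i.i.d.\ Cauchy entries of scale $\gamma$. Then, with probability at least $0.99$,
$$\|A\|_F>R_\gamma:=\gamma np/20.$$
\end{proposition}

\paragraph{Remarks.} A procedure with budget $R_\gamma$ therefore typically spends less energy than those of~\cite{lopes13,lopes16}. For this budget,
\begin{equation}\label{translate}
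\omega(x)=\frac{20}{n}\cdot\frac{\sigma_0}{\gamma\|x\|_1}=\frac{20\rho}{n\sqrt{s(x)}}.
\end{equation}
The interval~\eqref{old} has width $O(n^{-1/2})$ only if $\rho\lesssim n^{-1/2}$, which forces $\omega\lesssim n^{-3/2}$. The limit theorem of~\cite{lopes16} needs $\sigma_0/(\gamma\|x\|_1)$ to be bounded, that is, $\omega=O(1/n)$.

\section{Estimation results for $s(x)$}\label{sec:est}
The main task is to estimate $\|x\|_1$, since the $\ell_2$ norm can be reduced to it. We split $\|x\|_1$ into a smoothed norm, which is estimated with dense rows of finite variance, and a remainder, which is estimated by reading single coordinates.

\subsection{Sketching with tempered Cauchy laws}
\begin{definition}
A \emph{dense row} in $\R^p$ has i.i.d.\ entries with characteristic function $\exp(-\psi(t))$, where $\psi(t):=\sqrt{t^2+p^{-2}}-p^{-1}$.
\end{definition}
This is a symmetric normal inverse Gaussian law~\cite{bn}, and it has variance $p$. It is the law of $\sqrt{\tau}Z$, where $Z\sim N(0,1)$ and $\tau$ is the time at which an independent Brownian motion with drift $1/p$ first reaches $1$. For $S>0$, put $h:=S/p$ and define
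$$g_S(u):=|u|-S\psi(u/S)=|u|+h-\sqrt{u^2+h^2},\qquad G_S:=\sum_{j=1}^pg_S(x_j),\qquad F_S:=\|x\|_1-G_S.$$
The following properties are immediate from these formulas.
\begin{fact}\label{fact}
If $a$ is a dense row, then $\E\cos(\langle a,x\rangle/S)=\exp(-F_S/S)$. Also, $0\le g_S(u)\le\min(|u|,h)$, and for $u\ne0$ we have $|g_S'(u)|\le1$ and $|g_S''(u)|\le1/h$.
\end{fact}
When $S\asymp\|x\|_1$, every term of $G_S$ is $O(\|x\|_1/p)$, however uneven $x$ may be. This is why $G_S$ can be estimated by uniform sampling.

\subsection{Estimation procedure for $s(x)$}\label{sec:proc}
The procedure is built from independent copies of an \emph{$\ell_1$ unit} with $5m$ rows. The parameters of the unit are integers $m\ge1$ and $L\ge0$, a scale $\theta>0$, and a noise level $\sigma>0$. Every row described below is multiplied by $\theta$, and its measurement is then divided by $\theta$. The effective noise level is thus $\nu:=\sigma/\theta$. All random choices are independent.

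\paragraph{The smoothed norm.} The first $2m$ rows form $m$ pairs. Pair $i$ consists of a dense row and a zero row in uniformly random order, with respective measurements $Y_i$ and $Y_i'$. Writing $\Lambda(u):=\log\max(u,1/3)$, we set
$$\hat F_S:=S\,\Lambda\Big(\frac1m\sum_{i=1}^m\cos(Y_i'/S)\Big)-S\,\Lambda\Big(\frac1m\sum_{i=1}^m\cos(Y_i/S)\Big).$$

\paragraph{The remainder.} To \emph{read} $x_j$ at level $l$, we use the $j$th standard basis vector multiplied by $\pm2^lp$, with a fresh random sign, and divide the measurement by the same factor. If the noise is at most $\sigma$, the reading is within
$$\tau_l:=2^{-l}\nu/p$$
of $x_j$. Define the thresholded functions
$$g_{S,l}(u):=g_S(u)1\{|u|>2\tau_l\},\qquad d_{S,l}(u):=g_S'(u)1\{|u|>2\tau_l\},$$
both of which are zero at $u=0$. The last $3m$ rows form $m$ triples. For each triple, draw $J$ uniformly from $\{1,\dots,p\}$, and draw $l\in\{0,\dots,L\}$ with probability $\pi_l\propto4^{-l}$. Assign the three rows, in uniformly random order, to readings $U,V,W$ of $x_J$ at the levels $l,\,l-1,\,l-1$. The triple reports $pD_l/\pi_l$, where
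\begin{equation}\label{D}
D_0:=g_{S,0}(U),\qquad D_l:=g_{S,l}(U)-g_{S,l-1}(V)-d_{S,l-1}(W)\,(U-V)\quad(l\ge1).
\end{equation}
Let $\hat G_S$ be the average of the $m$ reports. The last term in~\eqref{D} has mean zero. Together with the thresholds, it ensures that a coordinate contributes appreciable variance only at the few levels with $\tau_l\asymp|x_j|$.

\paragraph{The choice of $S$.} The rows do not depend on $S$, so it may be chosen from the data. Let $\hat S$ be the smallest number of the form $2^j$, $j\in\mathbb Z$, that is at least $8\med_i|Y_i|+16\nu$. The unit returns $\hat N:=\hat F_{\hat S}+\hat G_{\hat S}$.

\paragraph{The $\ell_2$ norm.} An \emph{$\ell_2$ unit} draws $Q\in\R^{m\times p}$ with i.i.d.\ $N(0,1)$ entries. It applies an $\ell_1$ unit in dimension $m$, with scale $\theta\sqrt p/m$, to the vector $Qx$, and divides the result by $\mu m$. If $A'$ is the matrix of the inner unit, the rows applied to $x$ are those of $A'Q$.

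\paragraph{Aggregation.} Given $n$, $R$ and $\alpha\in(0,1/2)$, put
$$\lambda:=\log(2/\alpha),\qquad K:=\lceil8\lambda\rceil,\qquad m:=\Big\lfloor\frac{n}{10K}\Big\rfloor,\qquad\theta:=\frac{R}{p\sqrt{600Km(L+1)}}.$$
The \emph{multilevel} version takes $L=\lceil\log_4m\rceil$ and $\sigma=\sigma_0$. The \emph{single-level} version takes $L=0$ and $\sigma=1000\sigma_0$. Draw $K$ units of each type, and set any unused rows to zero. A unit whose energy exceeds $R^2/(2K)$ is replaced by zero rows and returns $0$, so that $\|A\|_F\le R$ always holds. Let $\hat T_1$ and $\hat T_2$ be the medians of the outputs of the $\ell_1$ units and of the $\ell_2$ units, and define $\hat s:=\hat T_1^2/\hat T_2^2$.

\subsection{Confidence intervals}
Our first result holds for finite $n$, with no restriction on $p$, $s(x)$ or the noise level.

\begin{theorem}\label{thm:ci}
There is an absolute constant $C$ with the following property. Let $x\in\R^p\setminus\{0\}$, suppose that $\delta:=C\sqrt{\lambda/n}<1$, and consider the event
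\begin{equation}\label{event}
\big|\hat T_1-\|x\|_1\big|\le\delta\|x\|_1+\beta\qquad\text{and}\qquad\big|\hat T_2-\|x\|_2\big|\le\delta\|x\|_2+\beta/\sqrt p.
\end{equation}
\begin{enumerate}[(i)]
\item For the multilevel version and any oblivious noise, \eqref{event} holds with $\beta=C\sigma_0p\sqrt{\lambda\log n}/R$ with probability at least $1-\alpha$.
\item For the single-level version, let $\beta=C\sigma_0p\sqrt n/R$. For any noise, possibly unbounded and dependent on the seed, the probability that $\|\e\|_1\le n\sigma_0$ and~\eqref{event} fails is at most $\alpha$.
\end{enumerate}
If $\eta:=\delta+\beta/\|x\|_1<1$, then~\eqref{event} implies $\sqrt{\hat s/s(x)}\in\big[\frac{1-\eta}{1+\eta},\frac{1+\eta}{1-\eta}\big]$.
\end{theorem}

\paragraph{Remarks.} At the budget $R_\gamma$, part (i) and~\eqref{translate} give
$$\eta\lesssim\sqrt{\log(2/\alpha)}\,\Big(\frac1{\sqrt n}+\frac{\rho\sqrt{\log n}}{n\sqrt{s(x)}}\Big),$$
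in place of the width $n^{-1/2}+\rho$ in~\eqref{old}. At the same budget, part (ii) gives $\eta\lesssim(\sqrt\lambda+\rho/\sqrt{s(x)})/\sqrt n$. It covers adversarial noise, and by the law of large numbers it also covers i.i.d.\ noise from any fixed unknown law with $\E|\e_1|<\sigma_0$. Since $\delta$ and $\beta$ do not involve $x$, the event~\eqref{event} yields an interval that is computed from the data alone:
$$\frac{1-\delta}{1+\delta}\cdot\frac{(\hat T_1-\beta)_+}{\hat T_2+\beta/\sqrt p}\ \le\ \sqrt{s(x)}\ \le\ \frac{1+\delta}{1-\delta}\cdot\frac{\hat T_1+\beta}{(\hat T_2-\beta/\sqrt p)_+}.$$

The constant $C$ produced by our proof is large. In the asymptotic setting of~\eqref{old}, a variant of the procedure, specified in Section~\ref{sec:cltproof}, improves the constant as well.

\begin{theorem}\label{thm:clt}
Let $p$, $x\neq0$, $\sigma_0$ and $\gamma$ depend on $n$ in any way that keeps $\rho$ bounded, and let the noise be oblivious. There is a procedure with budget $R_\gamma$ and $\E\|A\|_F^2=O(n^{-1/10}R_\gamma^2)$ whose estimate $\tilde s$ satisfies
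$$\sqrt n\,\Big(\sqrt{\tilde s/s(x)}-1\Big)\overset{\mathcal L}{\longrightarrow}N(0,5).$$
\end{theorem}

\paragraph{Remarks.} The resulting interval for $\sqrt{\tilde s/s(x)}$ has half-width $\sqrt5\,z_{1-\alpha}/\sqrt n\approx2.24\,z_{1-\alpha}/\sqrt n$ and limiting coverage $1-2\alpha$. To first order, the half-width in~\eqref{old} is $3.22\,z_{1-\alpha}/\sqrt n+2\rho$, with the smaller guaranteed coverage $(1-2\alpha)^2$. The Fisher information for the logarithm of the scale is $1/2$ for the Cauchy law and $2$ for the Gaussian law. Hence $5$ is the Cram\'er--Rao bound for estimators based on $n/2$ \emph{noiseless} measured values of each type.

\section{Arbitrary measurement matrices}\label{sec:minimax}
We now show that no choice of matrix and estimator improves on these rates. This remains true if $\|x\|_1$ and $s(x)$ are known in advance up to constant factors. For $b>0$ and an integer $1\le k\le p/2$, let
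$$\mathcal X(b,k):=\{x\in\R^p:\ b\le\|x\|_1\le2b,\ \ k/2\le s(x)\le2k\}.$$
Let $\mathcal E_{\rm obl}$ be the infimum of all $\eta$ for which some procedure with $n$ rows and budget $R$ satisfies
$$\P\big(|\hat s/s(x)-1|\le\eta\big)\ge2/3$$
for every $x\in\mathcal X(b,k)$ and every oblivious noise. Define $\mathcal E_{\rm adv}$ in the same way for adversarial noise.

\begin{theorem}\label{thm:minimax}
There is an absolute constant $c_0>0$ such that if $1\le n\le c_0p$ and $\omega:=\sigma_0p/(Rb)\le1$, then
$$\mathcal E_{\rm obl}\asymp\frac1{\sqrt n}+\omega\sqrt{\log(e/\omega)}\qquad\text{and}\qquad\mathcal E_{\rm adv}\asymp\frac1{\sqrt n}+\sqrt\omega.$$
The upper bounds are attained by procedures that do not depend on $k$ and are valid for all $x$ with $\|x\|_1\ge b$. The first lower bound holds even for i.i.d.\ symmetric noise with a known density.
\end{theorem}

\paragraph{Remarks.} A small relative error $\eta$ thus requires of order $\eta^{-2}$ measurements. It also requires a budget of order $(\sigma_0p/b)\,\eta^{-1}\sqrt{\log(1/\eta)}$ for oblivious noise, and $(\sigma_0p/b)\,\eta^{-2}$ for adversarial noise. For $\omega>1$, both errors are of order $1$, by monotonicity in $R$.

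The lower bounds use only $\E\|A\|_F^2\le R^2$. They therefore apply to matrices whose entries have second moment $\gamma^2$, for which $\omega(x)=\rho\sqrt{p/(n\,s(x))}$. With such matrices, consistency requires $n\gg\rho^2p/s(x)$. In particular, the absence of $p$ from~\eqref{old} depends on the large energy of the Cauchy rows. Our results do not address sequentially chosen rows, or a separate constraint on the norm of each row.

\section{Appendix}
We prove the results in the order in which they were stated. When the noise is oblivious, the upper bounds are proved conditionally on $\e$, so that it may be treated as a fixed vector. We write $N:=\|x\|_1$, and $\xi_i:=\e_i/\theta$ for the rescaled noise.

\subsection{Proof of Proposition~\ref{prop:cauchy}}
For $u\ge1$, a Cauchy entry exceeds $\gamma u$ in magnitude with probability $\frac2\pi\arctan(1/u)\ge1/(2u)$. Take $u=np/20$. The probability that none of the $np/2$ Cauchy entries does so is at most $(1-10/(np))^{np/2}\le e^{-5}<0.01$. \qed

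\subsection{Proof of Theorem~\ref{thm:ci}}
The key step is the following lemma, in which the variance bound does not grow with the number of levels.

\begin{lemma}\label{lem:G}
If $\xi$ is a fixed vector with $\|\xi\|_\infty\le\nu$, and $S\ge8\nu$, then
$$|\E\hat G_S-G_S|\le3\nu2^{-L}\qquad\text{and}\qquad\var(\hat G_S)\le\frac{10S^2}{m}\cdot\frac{\|x\|_0}{p}.$$
\end{lemma}

\begin{proof}
Fix a triple, and condition on $J$. Write $u=x_J$. Let $\zeta$ be a uniformly chosen one of the three noise values of the triple, multiplied by a random sign. Because of the random order and signs, a reading at level $l$ has the law of $u+2^{-l}\zeta/p$, whichever of the three roles it plays. Put $M_l:=\E g_{S,l}(u+2^{-l}\zeta/p)$. Given the order and $W$, both $U$ and $V$ have mean $u$, so the last term of~\eqref{D} has mean zero. Hence $\E D_0=M_0$ and $\E D_l=M_l-M_{l-1}$ for $l\ge1$. After averaging over $l$, the mean of the report is $pM_L$. By Fact~\ref{fact}, $g_S$ is $1$-Lipschitz and $|g_{S,L}-g_S|\le2\tau_L$, so $|M_L-g_S(u)|\le3\tau_L$. Averaging over $J$ and over the triples proves the first claim.

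For the variance, let $l\ge1$. We have $|U-u|\le\tau_l$, $|V-u|\le2\tau_l$ and $|W-u|\le2\tau_l$, and the thresholds for $U,V,W$ are $2\tau_l,4\tau_l,4\tau_l$. There are three cases.
\begin{itemize}
\item If $|u|\le\tau_l$, no reading exceeds its threshold, and $D_l=0$.
\item If $|u|>6\tau_l$, all readings exceed their thresholds and have the sign of $u$. For some $v$ between $U$ and $V$, we then have $D_l=(g_S'(v)-g_S'(W))(U-V)$. Thus $|D_l|\le(4\tau_l/h)(3\tau_l)=12\tau_l^2/h$.
\item If $\tau_l<|u|\le6\tau_l$, then $|D_l|\le\max(|U|,|V|)+|U-V|\le11\tau_l$. For a given $u$, this case occurs for at most three values of $l$.
\end{itemize}
We also have $|D_0|\le h$, $\pi_l\ge\frac344^{-l}$, and $\tau_0\le h/8$. Consequently,
$$\sum_{l=0}^L\frac{\E D_l^2}{\pi_l}\le\frac43\Big(h^2+3\cdot121\,\tau_0^2+\frac{144\tau_0^4}{h^2}\sum_{l\ge1}4^{-l}\Big)\le10h^2.$$
If $u=0$, then every $D_l$ vanishes, including $D_0$. Each report therefore has second moment at most $10p^2h^2\|x\|_0/p=10S^2\|x\|_0/p$, and the $m$ reports are independent.
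\end{proof}

\begin{lemma}\label{lem:unit}
An $\ell_1$ unit has expected energy at most $3\theta^2mp^2(L+1)$. If $m\ge200$ and $x\ne0$, the following statements also hold.
\begin{enumerate}[(i)]
\item If $L=\lceil\log_4m\rceil$ and $\xi$ is fixed with $\|\xi\|_\infty\le\nu$, then $|\hat N-N|\le C(N+\nu)/\sqrt m$ with probability at least $0.98$.
\item If $L=0$, there is a set of seeds of probability at least $0.98$ on which $|\hat N-N|\le C(N/\sqrt m+\nu)$ simultaneously for all $\xi\in\R^{5m}$ with $\|\xi\|_1\le m\nu/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Before scaling by $\theta$, a dense row has expected energy $p^2$, and a triple at level $l$ has energy $\frac324^lp^2$. Since $\pi_l\le4^{-l}$, the energy bound follows.

We next locate $\hat S$. Let $X_i$ be the noiseless value of $Y_i$, and let $\chi$ be its characteristic function. By Fact~\ref{fact},
$$e^{-|t|N}\le\chi(t)\le e^{1-|t|N}.$$
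By Fourier inversion, the density of $X_i$ is at most $e/(\pi N)<1/N$, so $\P(|X_i|<N/8)\le1/4$. The truncation inequality gives $\P(|X_i|>2/v)\le v^{-1}\int_{-v}^v(1-\chi(t))\,dt\le Nv$, so $\P(|X_i|>8N)\le1/4$. By Hoeffding's inequality, with probability at least $1-2e^{-m/32}\ge0.99$, each of these two events occurs for at most $3m/8$ indices. In both (i) and (ii), fewer than $m/8$ noise values exceed $\nu$ in magnitude. It follows that $\med_i|Y_i|\in[N/8-\nu,\,8N+\nu]$, and hence
$$\hat S\in\mathcal S:=\{2^j:j\in\mathbb Z\}\cap\big[N+8\nu,\ 128(N+8\nu)\big).$$
The set $\mathcal S$ is deterministic and has seven elements. It is therefore enough to control the error at each fixed $S\in\mathcal S$.

To prove (i), let $\bar c$ be the average of $\cos(\xi_i/S)$ over the first $2m$ rows. Since $X_i$ is symmetric and each pair is in random order, the two averages in $\hat F_S$ have means $\bar c$ and $\bar c\,e^{-F_S/S}$. Both means are at least $\cos(1/8)/e>1/3$, because $0\le F_S\le N\le S$ and $S\ge8\nu$. Each average has variance at most $1/m$, and $\Lambda$ is $3$-Lipschitz. Hence
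\begin{equation}\label{Fbound}
\E(\hat F_S-F_S)^2\le36S^2/m.
\end{equation}
Since $2^{-L}\le m^{-1/2}$, Lemma~\ref{lem:G} gives $\E(\hat G_S-G_S)^2\le11S^2/m$. Chebyshev's inequality and a union bound over $\mathcal S$ now prove (i).

To prove (ii), let $F_S^\circ$ be the value of $\hat F_S$ when $\xi=0$. Let $G_S^\circ$ be the average of $p\,g_S(x_J)$ over the triples. These variables depend only on the seed and $x$. The first satisfies~\eqref{Fbound}, and the second has mean $G_S$ and variance at most $S^2/m$. Thus, with probability at least $0.99$, we have $|F_S^\circ+G_S^\circ-N|\le CS/\sqrt m$ for all $S\in\mathcal S$. For every $\xi$, the Lipschitz bounds on $\Lambda$, $\cos$ and $g_S$, together with $|g_{S,0}-g_S|\le2\nu/p$, give
$$|\hat F_S-F_S^\circ|\le3\|\xi\|_1/m,\qquad|\hat G_S-G_S^\circ|\le2\nu+\|\xi\|_1/m.$$
This proves (ii).
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:ci}.} We have $K\le9\lambda$. If $C$ is large, then $\delta<1$ implies $m\ge200$ and $n\le20Km$.

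Consider an $\ell_2$ unit. Its expected energy is
$$\E\|A'Q\|_F^2=p\,\E\|A'\|_F^2\le3p\,(\theta\sqrt p/m)^2m^3(L+1)=3\theta^2mp^2(L+1),$$
which is the same bound as for an $\ell_1$ unit. The ratio $\|Qx\|_1/(\mu m\|x\|_2)$ has mean $1$ and variance at most $1/m$, so it is within $10/\sqrt m$ of $1$ with probability at least $0.99$. The inner unit has effective noise level $\nu m/\sqrt p$. Applying Lemma~\ref{lem:unit} conditionally on $Q$, we find that its conclusions hold for the $\ell_2$ unit with probability at least $0.97$, with $(N,\nu)$ replaced by $(\|x\|_2,\nu/\sqrt p)$ in the error bounds. For both types of unit, the condition in Lemma~\ref{lem:unit}(ii) says that the unscaled noise on the unit has $\ell_1$ norm at most $m\sigma/8$.

By the choice of $\theta$, each unit has expected energy at most $R^2/(200K)$, so it is discarded with probability at most $0.01$. Call a unit \emph{bad} if it is discarded or falls outside the event just described. The units are bad independently, each with probability at most $0.04$. By Hoeffding's inequality, with probability at least $1-2e^{-K/8}\ge1-\alpha$, at most $0.29K$ units of each type are bad.

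In case (i), the medians $\hat T_1$ and $\hat T_2$ then satisfy the error bounds of a good unit. This gives~\eqref{event}, because
$$\frac1{\sqrt m}\lesssim\sqrt{\frac\lambda n}\qquad\text{and}\qquad\frac\nu{\sqrt m}=\frac{\sigma_0p\sqrt{600K(L+1)}}{R}\lesssim\frac{\sigma_0p\sqrt{\lambda\log n}}{R}.$$
In case (ii), suppose that $\|\e\|_1\le n\sigma_0$. At most $n/(125m)\le0.16K$ units carry noise of $\ell_1$ norm greater than $m\sigma/8=125m\sigma_0$. Hence at least $0.55K$ units of each type satisfy the bound of Lemma~\ref{lem:unit}(ii), and so do the medians. Here $\nu=\sigma p\sqrt{600Km}/R\lesssim\sigma_0p\sqrt n/R$, which gives~\eqref{event}.

Finally, since $\sqrt p\|x\|_2\ge\|x\|_1$, the event~\eqref{event} implies that $\hat T_1/\|x\|_1$ and $\hat T_2/\|x\|_2$ both lie in $[1-\eta,1+\eta]$. \qed

\subsection{Proof of Theorem~\ref{thm:clt}}\label{sec:cltproof}
\paragraph{The procedure.} Put
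$$r:=n^{-3/10},\quad P:=\lceil1/r\rceil\,p,\quad\theta:=\gamma/r,\quad\nu:=\sigma_0/\theta,\quad n_0:=\lceil n^{4/5}\rceil,\quad m:=\lfloor(n-4n_0)/2\rfloor.$$
Pad $x$ with zeros to a vector in $\R^P$, and use the constructions of Section~\ref{sec:est} with $P$ in place of $p$. Only the first $p$ entries of each row have to be implemented, which multiplies its expected energy by $p/P$. We take four independent groups of rows, all scaled by $\theta$ as before.
\begin{enumerate}[(a)]
\item There are $n_0$ dense rows. Let $S$ be the median of their absolute measurements.
\item There are $m$ further dense rows, with measurements $Y_i$. Let $\hat\Phi$ be the average of $\phi(Y_i/S)$, where $\phi(u):=1/(1+u^2)$.
\item There are $n_0$ triples with $L=\lceil\log_4n\rceil$, which define $\hat G_{S'}$ for every $S'>0$.
\item There are $m$ rows with i.i.d.\ $N(0,1)$ entries. Let $\tilde T_2$ be the root mean square of their measurements.
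\end{enumerate}
The estimate is $\tilde s:=\tilde T_1^2/\tilde T_2^2$, where
$$\tilde T_1:=S(3-4\hat\Phi)+4\int_0^{S/(8\nu)}te^{-2t}\,\hat G_{S/t}\,dt.$$
The first term is the usual one-step likelihood estimator of a Cauchy scale, and the second corrects for the tempering. The expected energy is $O(\theta^2pP(n+n_0\log n))=O(\gamma^2p^2n^{19/10})$. By Markov's inequality, $\P(\|A\|_F>R_\gamma)\to0$. We replace $A$ by $0$ on this event, which does not affect the limit law.

\paragraph{The analysis.} It is enough to prove the limit along an arbitrary sequence of fixed noise vectors, since the convergence is then uniform over the noise. Note that $\nu/N\le\nu/\|x\|_2=\rho r=O(r)$, and $r^2=o(n^{-1/2})$.

Let $X$ be a noiseless dense measurement. Since the padded vector has at most $p$ non-zero entries, Fact~\ref{fact} shows that for all $t,S'>0$,
\begin{equation}\label{cf}
\E\cos(tX/S')=\exp\Big(-\frac{tN}{S'}+\frac{tG_{S'/t}}{S'}\Big),\qquad0\le\frac{tG_{S'/t}}{S'}\le\frac pP\le r.
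\end{equation}
Taking $S'=N$ and inverting, we see that the density of $X/N$ is uniformly within $O(r)$ of the standard Cauchy density. The noiseless sample median in (a) is therefore $N(1+O_P(r+n_0^{-1/2}))$, and the noise moves it by at most $\nu$. Hence $S/N=1+O_P(r)$. As $S$ is independent of the other groups, we may condition on it and assume that $S/N=1+O(r)$.

Using $\phi(u)=\int_0^\infty e^{-t}\cos(tu)\,dt$ and~\eqref{cf}, we obtain
\begin{align*}
\E\phi(X/S)&=\frac{S}{S+N}+\int_0^\infty e^{-t(1+N/S)}\,\frac{tG_{S/t}}S\,dt+O(r^2)\\
&=\frac12-\frac{N-S}{4S}+\frac1S\int_0^\infty te^{-2t}G_{S/t}\,dt+O(r^2).
\end{align*}
Equivalently,
\begin{equation}\label{identity}
N=S\big(3-4\E\phi(X/S)\big)+4\int_0^\infty te^{-2t}G_{S/t}\,dt+O(Nr^2).
\end{equation}
The part of this integral beyond $S/(8\nu)$ is at most $Se^{-S/(4\nu)}=o(N/\sqrt n)$. For $t\le S/(8\nu)$, Lemma~\ref{lem:G} applies to $\hat G_{S/t}$. By Minkowski's inequality, replacing $G_{S/t}$ with $\hat G_{S/t}$ on this range causes a root mean square error of at most
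$$4\int_0^\infty te^{-2t}\Big(\frac St\sqrt{\frac{10r}{n_0}}+\frac{3\nu}{\sqrt n}\Big)dt=O(Nn^{-11/20}).$$
Next, write $Y_i=X_i+\xi_i$. Then $\phi(Y_i/S)=\phi(X_i/S)+(\xi_i/S)\phi'(X_i/S)+O(r^2)$. The linear terms are independent and $O(r)$. They are centered, because $\phi'$ is odd and $X_i$ is symmetric, so their average is $O_P(r/\sqrt n)$. Subtracting~\eqref{identity} from $\tilde T_1$ now gives
$$\frac{\tilde T_1}{N}-1=-\frac SN\cdot\frac4m\sum_{i=1}^m\big(\phi(X_i/S)-\E\phi(X/S)\big)+o_P(n^{-1/2}).$$
The summands are bounded and i.i.d., and $X/S$ converges in law to a standard Cauchy variable. Writing that variable as $\tan\Theta$ with $\Theta$ uniform, we get $\var\phi(X/S)\to\var(\cos^2\Theta)=1/8$. By the Lindeberg theorem, $\sqrt m(\tilde T_1/N-1)\to N(0,2)$ in law.

Similarly, expanding the squares shows that the noise changes $\tilde T_2^2/\|x\|_2^2$ by $O_P(r/\sqrt n+r^2)$. Hence $\sqrt m(\tilde T_2/\|x\|_2-1)\to N(0,1/2)$ in law. The two statistics are independent and $n/m\to2$, so the delta method gives the limiting variance $2(2+\frac12)=5$. \qed

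\subsection{Proof of Theorem~\ref{thm:minimax}}
The lower bounds use a fixed head and a Gaussian tail of unknown size. Put $d:=p-k\ge p/2$, let $z\sim N(0,I_d)$ be independent of the seed, and define
$$x^t:=\Big(\underbrace{\tfrac bk,\dots,\tfrac bk}_{k},\ \tfrac{tb}{d}z\Big).$$
Let $B$ consist of the last $d$ columns of $A$, multiplied by $b/(d\sigma_0)$. Given the seed, observing $y$ is equivalent to observing $tBz+\e/\sigma_0$, and the budget gives
\begin{equation}\label{Bnorm}
\E\|B\|_F^2\le4/\omega^2.
\end{equation}
The first lemma reduces estimation to testing. The next two show how each kind of noise can hide a change in $t$.

\begin{lemma}\label{lem:test}
Suppose that $0<t<t+\Delta\le1/4$ and $\Delta\ge100/\sqrt p$. Fix a procedure, and fix admissible noises for the signals $x^t$ and $x^{t+\Delta}$. If the two conditional laws of $y$ given the seed have expected total variation distance at most $1/5$, then the procedure does not achieve the relative error $\Delta/8$ with probability $2/3$ throughout $\mathcal X(b,k)$.
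\end{lemma}

\begin{proof}
Let $Z_1:=\|z\|_1/d$ and $Z_2:=\|z\|_2^2/d$. For $0<u\le1/4$,
$$\|x^u\|_1=b(1+uZ_1),\qquad\frac{s(x^u)}{k}=\frac{(1+uZ_1)^2}{1+u^2(k/d)Z_2}.$$
By Chebyshev's inequality, with probability at least $0.97$, both $|Z_1-\mu|$ and $|Z_2-1|$ are at most $10/\sqrt d\le0.04$. On this event, $x^u\in\mathcal X(b,k)$ and
$$\big|\log(s(x^u)/k)-H(u)\big|\le6/\sqrt d\le\Delta/10,\qquad H(u):=2\log(1+\mu u)-\log(1+u^2k/d).$$
On $[0,1/4]$ we have $H'\ge2\mu/(1+\mu/4)-1/2>0.8$, so $H(t+\Delta)-H(t)>0.8\Delta$. A relative error of at most $\Delta/8$ implies $|\log(\hat s/s(x^u))|\le\Delta/4$, and hence $|\log(\hat s/k)-H(u)|\le0.35\Delta$. If the procedure achieved this error, choosing $u\in\{t,t+\Delta\}$ with $H(u)$ nearest to $\log(\hat s/k)$ would be correct with probability at least $0.97\cdot\frac23>0.64$ under each hypothesis. This would force a total variation distance of at least $0.28$.
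\end{proof}

\begin{lemma}\label{lem:obl}
Let $B\in\R^{n\times d}$ be fixed, and let $\kappa_1,\dots,\kappa_n$ be the eigenvalues of $BB^\top$. Let $\zeta\in\R^n$ be independent of $z$, with i.i.d.\ entries of density $f(u)\propto(1-u^2)_+^4$. For $0<\Delta\le t$,
$$\TV\big(tBz+\zeta,\ (t+\Delta)Bz+\zeta\big)^2\le C\,\frac{\Delta^2}{t^2}\sum_{i=1}^n\min(1,t^4\kappa_i^2).$$
\end{lemma}

\begin{proof}
Write $BB^\top=\Sigma^++\Sigma^-$, where $\Sigma^+$ is the spectral part with $t^2\kappa_i>1$, and let $n_+$ be its rank. The law of $tBz+\zeta$ is the convolution of $N(0,t^2\Sigma^+)$, $N(0,t^2\Sigma^-)$ and the density $q:=f^{\otimes n}$. We change $t$ to $t+\Delta$ in one Gaussian factor at a time.

For the first factor, $\KL\big(N(0,(t+\Delta)^2I_{n_+})\,\|\,N(0,t^2I_{n_+})\big)\le n_+\Delta^2/t^2$. By Pinsker's inequality, this change costs at most $\sqrt{n_+}\,\Delta/t$ in total variation.

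For the second factor, let $q_v:=q*N(0,v\Sigma^-)$ and $\mathcal D:=\sum_{i,j}\Sigma^-_{ij}\partial_i\partial_j$. Since $q$ is $C^2$ with compact support, the heat equation gives $\partial_vq_v=\frac12(\mathcal Dq)*N(0,v\Sigma^-)$. Hence
$$\|\partial_vq_v\|_{L^1}\le\tfrac12\|\mathcal Dq\|_{L^1}=\tfrac12\,\E\bigg|\sum_i\Sigma^-_{ii}\frac{f''}{f}(\zeta_i)+2\sum_{i<j}\Sigma^-_{ij}\frac{f'}{f}(\zeta_i)\frac{f'}{f}(\zeta_j)\bigg|.$$
The variables $(f'/f)(\zeta_i)$ and $(f''/f)(\zeta_i)$ have mean zero. Their variances are finite, because $(f')^2/f$ and $(f'')^2/f$ are bounded on $(-1,1)$. The summands above are therefore uncorrelated, and $\|\partial_vq_v\|_{L^1}\le C\|\Sigma^-\|_F$. Since $(t+\Delta)^2-t^2\le3t\Delta$, the second change costs at most $Ct\Delta\|\Sigma^-\|_F$. The lemma follows from $n_++t^4\|\Sigma^-\|_F^2=\sum_i\min(1,t^4\kappa_i^2)$.
\end{proof}

The adversarial case uses two facts about a standard Gaussian vector $z$. \v Sid\'ak's inequality~\cite{sidak} states that $\P(|\langle b_i,z\rangle|\le u\text{ for all }i)\ge\prod_i\P(|\langle b_i,z\rangle|\le u)$ for any vectors $b_i$ and any $u>0$. Talagrand's inequality~\cite{talagrand} states that any random vector $z'$ can be coupled with $z$ so that $\E\|z-z'\|_2^2\le2\KL(z'\,\|\,z)$. Applied to the law of $z$ conditioned on a set $\mathcal M$, it gives
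\begin{equation}\label{T2}
\E\dist(z,\mathcal M)^2\le2\log\big(1/\P(z\in\mathcal M)\big).
\end{equation}

\begin{lemma}\label{lem:adv}
For any fixed $B\in\R^{n\times d}$ and $t,\Delta>0$, there is a continuous map $\zeta:\R^d\to[-1,1]^n$ such that
$$\TV\big(tBz,\ (t+\Delta)Bz+\zeta(z)\big)\le9\Delta^2\|B\|_F/t.$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the Euclidean projection onto the closed convex set $\mathcal C:=\{v:\|Bv\|_\infty\le1/\Delta\}$. Put
$$\zeta(z):=-\Delta B\,\Pi(z),\qquad w(z):=z-\Pi(z),\qquad\Psi(z):=z+a\,w(z),\qquad a:=\Delta/t.$$
Then $\|\zeta(z)\|_\infty\le1$ and $(t+\Delta)Bz+\zeta(z)=tB\Psi(z)$. It is therefore enough to bound $\TV(\Psi(z),z)$.

The map $w$ is $1$-Lipschitz, and it is the gradient of the convex function $\frac12\dist(\cdot,\mathcal C)^2$. Thus $\Psi$ is a bi-Lipschitz bijection of $\R^d$, and almost everywhere the Jacobian $\nabla w$ is symmetric with eigenvalues in $[0,1]$. By a change of variables,
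$$\KL(\Psi(z)\,\|\,z)=\E\Big[a\langle z,w\rangle+\tfrac{a^2}2\|w\|_2^2-\log\det(I+a\nabla w)\Big].$$
The inequality $\log(1+u)\ge u-u^2/2$ for $u\ge0$ gives $\log\det(I+a\nabla w)\ge(a-a^2/2)\tr\nabla w$. Gaussian integration by parts gives $\E\tr\nabla w=\E\langle z,w\rangle$. The projection satisfies $\langle w,v-\Pi(z)\rangle\le0$ for all $v\in\mathcal C$, and the choice $v=0$ shows that $\|w\|_2^2\le\langle z,w\rangle$. Together, these yield
$$\KL(\Psi(z)\,\|\,z)\le a^2\,\E\langle z,w\rangle.$$

For $v\in\frac12\mathcal C$, the projection property gives $2\langle w,v\rangle\le\langle w,\Pi(z)\rangle$, and so
$$\|z-v\|_2^2\ge2\langle w,z-v\rangle-\|w\|_2^2\ge2\langle w,z\rangle-\langle w,\Pi(z)\rangle-\|w\|_2^2=\langle z,w\rangle.$$
Thus $\langle z,w\rangle\le\dist(z,\frac12\mathcal C)^2$. Next, a standard normal variable $Z$ satisfies $\P(|Z|\le u)\ge\exp(-20/u^2)$ for all $u>0$. Indeed, this probability is at least $1-u^{-2}$ for $u\ge2$, and at least $u/10$ for $u\le2$. By \v Sid\'ak's inequality applied to the rows of $B$,
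$$\P\big(z\in\tfrac12\mathcal C\big)\ge\exp(-80\Delta^2\|B\|_F^2).$$
Now~\eqref{T2} gives $\KL(\Psi(z)\,\|\,z)\le160a^2\Delta^2\|B\|_F^2$, and Pinsker's inequality completes the proof.
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:minimax}.} We start with the upper bounds. The estimate $0$ has relative error $1$, so we may assume that the claimed rate is below a small constant. Apply Theorem~\ref{thm:ci} with $\alpha=1/3$, using only $n'$ of the rows. For oblivious noise, part (i) with $n'=\min(n,\lfloor\omega^{-2}\rfloor)$ gives $\eta\lesssim n^{-1/2}+\omega\sqrt{\log(e/\omega)}$ whenever $\|x\|_1\ge b$. For adversarial noise, part (ii) with $n'=\min(n,\lfloor\omega^{-1}\rfloor)$ gives $\eta\lesssim n^{-1/2}+\sqrt\omega$.

For the lower bounds, fix a procedure and a sufficiently small absolute constant $c\le1/30$. Take $c_0:=c^2/10^4$, so that $c/\sqrt n\ge100/\sqrt p$. We apply Lemma~\ref{lem:test} three times.

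First, let $t=1/8$ and $\Delta=c/\sqrt n$, and use the noise $\e=\sigma_0\zeta$ of Lemma~\ref{lem:obl}. The squared total variation distance is at most $64Cc^2\le1/25$. Hence $\mathcal E_{\rm adv}\ge\mathcal E_{\rm obl}\ge c/(8\sqrt n)$. In the remaining two steps we may therefore assume that $\Delta\ge c/\sqrt n$.

Second, let $\Delta=c\,\omega\sqrt{\log(e/\omega)}$, with the same noise. The idea is that one matrix cannot be well matched to every size of the tail. Consider $t_j:=2^j\Delta$ for $0\le j<j_*$, where $j_*:=1+\lfloor\log_2(1/(8\Delta))\rfloor$, so that $\Delta\le t_j\le1/8$. Since $\Delta\le c\sqrt\omega$, we have $j_*\ge\frac12\log(e/\omega)$. For every $\kappa>0$, summing two geometric series gives
$$\sum_jt_j^{-2}\min(1,t_j^4\kappa^2)=\kappa\sum_j\min\Big(\frac1{t_j^2\kappa},\,t_j^2\kappa\Big)\le3\kappa.$$
Let $\TV_j$ be the conditional distance for the pair $(t_j,t_j+\Delta)$. By Lemma~\ref{lem:obl} and~\eqref{Bnorm},
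$$\frac1{j_*}\sum_j\E\,\TV_j^2\le\frac{3C\Delta^2}{j_*}\,\E\|B\|_F^2\le24Cc^2\le\frac1{25}.$$
Thus some index $j$, which does not depend on the seed, has $\E\,\TV_j\le1/5$. Lemma~\ref{lem:test} gives $\mathcal E_{\rm obl}\ge\frac c8\,\omega\sqrt{\log(e/\omega)}$.

Third, let $t=1/8$ and $\Delta=c\sqrt\omega$. Use no noise for $x^t$, and use the noise $\sigma_0\zeta(z)$ of Lemma~\ref{lem:adv} for $x^{t+\Delta}$. The latter is a function of the signal and the matrix, so it is an admissible adversarial noise. By~\eqref{Bnorm}, the expected total variation distance is at most $72\Delta^2\cdot2/\omega=144c^2\le1/5$. Hence $\mathcal E_{\rm adv}\ge\frac c8\sqrt\omega$. \qed

\end{document}
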